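\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amsfonts,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\def\be{\begin{equation}}
\def\ee{\end{equation}}
\def\cH{{\cal H}}
\def\cL{{\cal L}}
\def\cK{{\cal K}}
\def\cY{{\cal Y}}

\begin{document}
\title{Integrable and superintegrable quantum systems without separation of variables}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We apply the canonical form for symmetries of a separable 2D Schr\"odinger equation to operators that intertwine it with a second equation. On every Liouville surface this produces Schr\"odinger operators that have a 4th order symmetry and are in general nonseparable. They depend on two arbitrary functions. If the metric has no additional quadratic Killing tensor, they are the only nonseparable operators intertwined in 2nd order with a separable one. From the Tremblay--Turbiner--Winternitz system we obtain, for each rational $k=p/q$, a superintegrable system on a complete surface. It is nonseparable when $\max(p,q)\ge3$, and its third symmetry must have order at least $\max(p,q)$. In the Euclidean plane we obtain infinitely many smooth, rational, confining, nonseparable potentials with a 3rd order symmetry. Each has the spectrum of a central potential, apart from finitely many levels, although the classical system with the same potential has no polynomial constant of the motion independent of the energy.
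\end{abstract}

\section{Introduction}
A symmetry of a Schr\"odinger operator $H=-\Delta+V$ on a 2D Riemannian manifold is a differential operator that commutes with $H$. Its principal symbol is a Killing tensor, that is, a constant of the geodesic motion that is a homogeneous polynomial in the momenta. We call symmetries independent if their principal symbols are functionally independent. The system is integrable if it has two independent symmetries, counting $H$, and superintegrable if it has three. Any separation of variables gives a 2nd order symmetry not of the form $\alpha H+\beta$, and we call $H$ nonseparable if there is no such symmetry. Systems whose symmetries are of 2nd order are governed by separation of variables and are well understood \cite{MPW}.

The theory of higher order systems has grown out of examples. The best known is the Tremblay--Turbiner--Winternitz (TTW) potential \cite{TTW}
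$$V=\alpha r^2+\frac{\beta}{r^2\cos^2k\theta}+\frac{\gamma}{r^2\sin^2k\theta}.$$
Kalnins, Kress and Miller \cite{KKM10} proved it quantum superintegrable for all rational $k$, using a canonical form for symmetry operators. This family, its exceptional polynomial extensions \cite{PTV} and the Painlev\'e families \cite{Gravel,ELW,MP} all keep one 2nd order symmetry, and the methods that treat them start from the resulting separation.

Much less is known without separation. The main quantum examples are the superintegrable potential of Post and Winternitz \cite{PW}, systems of Calogero--Moser type and their deformations \cite{CFV}, and the models that Andrianov, Ioffe and Nishnianidze obtained from 2nd order intertwining operators \cite{AIN}. In flat space the intertwining relations have been solved for certain constant leading coefficients \cite{INNN,BIN}. For variable mass, a particular 2nd order ansatz is treated in \cite{CIN}. All the nonseparable examples known to us depend on finitely many parameters, whereas a separable system contains arbitrary functions.

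We show that nonseparable quantum systems also come with arbitrary functions, and that every separable metric carries some. We take the idea of a 2nd order intertwiner from \cite{AIN} and the method of calculation from \cite{KKM10}. For constant metric coefficients our operators are of the known types \cite{CFV,INNN}. The general family and its consequences appear to be new.

In Section 2 we construct the systems and prove a converse (Theorems \ref{main} and \ref{converse}). We also show that on surfaces of revolution the symmetry can be taken of 3rd order (Theorem \ref{cubic}). In Section 3 we specialize to the Euclidean plane and relate the spectrum of the new potentials to that of a central one (Theorem \ref{flat}). In Section 4 we prove that these potentials are nonseparable and that their classical analogs are not polynomially integrable (Theorem \ref{classical}). In Section 5 we construct nonseparable superintegrable systems of arbitrarily high order from the TTW system (Theorem \ref{ttw}). Section 6 lists what remains open.

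We use the following standard facts \cite{Thompson,Wolf}. The Killing equations, homogeneous or not, are of finite type. Hence for analytic data their solutions continue along any complex path on which the data are holomorphic and the metric is nondegenerate. In 2D the Killing tensors of degree $N$ span a space of dimension at most $(N+1)(N+2)/2$. In constant curvature every Killing tensor is a polynomial in Killing vectors.

\section{The canonical form for an intertwining operator}
Consider the Liouville metric $\Lambda(dx^2+dy^2)$ on a rectangle, with $\Lambda=f(x)+g(y)>0$. All coefficients are smooth and real, and $\Delta_0=\partial_x^2+\partial_y^2$. For functions $u(x),v(y)$, the separable Schr\"odinger operator and its 2nd order symmetry are
\be\label{sep}
H_0=\frac{-\Delta_0+u+v}{\Lambda},\qquad
L=\frac{g}{\Lambda}(-\partial_x^2+u)-\frac{f}{\Lambda}(-\partial_y^2+v).
\ee
Both are formally self-adjoint for the measure $\Lambda\,dx\,dy$, and $*$ denotes the formal adjoint for this measure. Their principal symbols are
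$$\cH=\frac{p_x^2+p_y^2}{\Lambda},\qquad \cL=\frac{gp_x^2-fp_y^2}{\Lambda}.$$
We have
\be\label{fund}
fH_0+L=-\partial_x^2+u,\qquad gH_0-L=-\partial_y^2+v .
\ee
Thus a joint eigenfunction $\psi$ of $H_0$ and $L$, with eigenvalues $E$ and $\lambda$, satisfies
\be\label{eig}
\psi_{xx}=(P-\lambda)\psi,\quad \psi_{yy}=(Q+\lambda)\psi,\qquad P=u-Ef,\quad Q=v-Eg .
\ee

By (\ref{fund}), every differential operator is a finite sum of terms
$$(c_1\partial_x\partial_y+c_2\partial_x+c_3\partial_y+c_4)H_0^jL^l,$$
where the $c_i$ are functions. This is the canonical form of \cite{KKM10}. The values of $\psi,\psi_x,\psi_y,\psi_{xy}$ at a point can be prescribed freely, so an operator that annihilates the solutions of (\ref{eig}) for generic $E,\lambda$ is zero. We may therefore check operator identities on joint eigenfunctions. We also use that an operator whose principal symbol is a nonzero polynomial at every point can be cancelled from an identity, on either side.

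We look for a second Schr\"odinger operator $H$ and an operator $D$ with
\be\label{int}
HD=DH_0,\qquad H=H_0+\frac{W(x,y)}{\Lambda},\qquad D=L+A\partial_x+B\partial_y+C.
\ee
The adjoint relation is $H_0D^*=D^*H$. Hence $DKD^*$ is a symmetry of $H$ whenever $K$ is a symmetry of $H_0$. In particular $DD^*$ is a symmetry with principal symbol $\cL^2$.

Condition (\ref{int}) says that $(\Delta_0-P-Q-W)D\psi=0$. The coefficients of $\psi_{xy}$ and $\lambda\psi$ give $A_y+B_x=0$ and $W=2(B_y-A_x)$. So locally
\be\label{phi} A=\phi_x,\qquad B=-\phi_y,\qquad W=-2\Delta_0\phi .\ee
The coefficients of $\psi_x$, $\psi_y$ and $E\psi$ then give
\be\label{Ceq}
2C_x=-\Delta_0\phi_x-2\phi_x\Delta_0\phi,\qquad 2C_y=\Delta_0\phi_y+2\phi_y\Delta_0\phi,
\ee
\be\label{wave}
{\cal W}\phi=0,\qquad {\cal W}=2f\partial_x^2+f'\partial_x-2g\partial_y^2-g'\partial_y .
\ee
One more equation comes from the coefficient of $\psi$. The whole system has the following solution.

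\begin{theorem}\label{main}
Let $S(x),T(y)$ be smooth functions with $S'T'\ne0$ and $\tau=S-T\neq0$. Let $R_0(z),R_1(z)$ be polynomials of degree at most $2$, in which $z^2$ has coefficients $r_0,r_1$. Set
\be\label{data}
\begin{aligned}
f&=\frac{R_1(S)}{S'^2},&\quad u&=\frac{R_0(S)}{S'^2}+\frac{S'''}{2S'}-\frac{S''^2}{4S'^2},\\
g&=\frac{R_1(T)}{T'^2},&\quad v&=\frac{R_0(T)}{T'^2}+\frac{T'''}{2T'}-\frac{T''^2}{4T'^2},
\end{aligned}
\ee
and suppose $f+g>0$. Put $X=S'\partial_x-\frac12S''$, $Y=T'\partial_y-\frac12T''$ and
\be\label{HD}
H=H_0-\frac{2}{\Lambda}\,\Delta_0\log|\tau|,\qquad D=L+\frac1\tau(X+Y).
\ee
Then $HD=DH_0$ and $D^*D=L^2+r_1H_0-r_0$. Thus $H$ is integrable, with the 4th order symmetry $DD^*$.
\end{theorem}

\begin{proof}
For later use we begin with arbitrary $f,g,u,v$ and define functions $I,J$ by
$$I(S)=S'^2P-\tfrac12S'S'''+\tfrac14S''^2,\qquad J(T)=T'^2Q-\tfrac12T'T'''+\tfrac14T''^2 .$$
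Equations (\ref{data}) say that $I=J=R$, where $R=R_0-ER_1$. Note that $I'(S)=2S''P+S'P'-\frac12S''''$, and similarly for $J$. For a solution of (\ref{eig}), differentiation gives
\be\label{ids}
\begin{aligned}
X^2\psi&=(I(S)-\lambda S'^2)\psi,\\
(\partial_x^2-P+\lambda)X\psi&=(I'(S)-2\lambda S'')\psi,\\
(\partial_x^2-P+\lambda)(S\psi)&=2X\psi+2S''\psi .
\end{aligned}
\ee
The same identities hold with $(y,T,Y,Q,J,-\lambda)$ in place of $(x,S,X,P,I,\lambda)$. Hence $\chi=\tau D\psi=\lambda\tau\psi+X\psi+Y\psi$ satisfies
\be\label{chi}
\begin{aligned}
(\partial_x^2-P+\lambda)\chi&=(I'(S)+2\lambda X)\psi,\\
(\partial_y^2-Q-\lambda)\chi&=(J'(T)-2\lambda Y)\psi,\\
(X-Y)\chi&=\lambda\tau(X-Y)\psi+(I(S)-J(T))\psi .
\end{aligned}
\ee
Since $\tau\Lambda(E-H)\tau^{-1}=\Delta_0-P-Q-2\tau^{-1}(X-Y)$, we find
\be\label{key}
\tau\Lambda(E-H)D\psi=\left[I'(S)+J'(T)-2\,\frac{I(S)-J(T)}{S-T}\right]\psi .
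\ee
The bracket vanishes when $I=J$ is a quadratic polynomial. Thus $HD=DH_0$.

It follows that (\ref{phi})--(\ref{wave}) hold, with $\phi=\log|\tau|$ and $C=-(S''+T'')/(2\tau)$. By (\ref{wave}),
$$(\Lambda\phi_x)_x-(\Lambda\phi_y)_y=(g-f)\Delta_0\phi.$$
By (\ref{fund}), $L=\partial_y^2-v+gH+2g\Lambda^{-1}\Delta_0\phi$. Together these give
\be\label{adj}
D^*=\partial_y^2-v+gH-\phi_x\partial_x+\phi_y\partial_y+C+\Delta_0\phi .
\ee
Now $D\psi=\chi/\tau$ is an eigenfunction of $H$ with eigenvalue $E$, so (\ref{adj}) yields
$$\tau D^*D\psi=\left(\partial_y^2-Q-\tau^{-1}(X-Y)\right)\chi.$$
By (\ref{chi}) the right side equals
$$\lambda(\chi-X\psi-Y\psi)+\left(R'(T)-\frac{R(S)-R(T)}{S-T}\right)\psi=(\lambda^2-r_0+Er_1)\,\tau\psi .\qedhere$$
\end{proof}

The quadratic Killing tensors of a general Liouville metric are the linear combinations of $\cH$ and $\cL$. The exceptional metrics were listed by Koenigs \cite{Koenigs}, and they depend on finitely many parameters.

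\begin{lemma}\label{nonsep}
If $\cH$ and $\cL$ span the quadratic Killing tensors and $W_{xy}\not\equiv0$, then $H=H_0+W/\Lambda$ is nonseparable.
\end{lemma}

\begin{proof}
Suppose there is a 2nd order symmetry whose symbol is not a multiple of $\cH$. Take its real or imaginary part, take the self-adjoint part of that, subtract a multiple of $H$ and rescale. This gives a symmetry $L+c(x,y)$. With $w=W/\Lambda$, the 1st order terms of $[H,L+c]=0$ read $c_x=gw_x$, $c_y=-fw_y$. Their compatibility condition is $W_{xy}=0$, a contradiction. A 1st order symmetry is excluded as well, by squaring it. So every symmetry of order at most 2 has the form $\alpha H+\beta$.
\end{proof}

Every Liouville metric can be written locally with $f,g>0$, by moving a constant from one function to the other.

\begin{corollary}\label{every}
Let $f(x),g(y)$ be arbitrary positive smooth functions. In Theorem \ref{main} take $R_1=z^2$, any $R_0$, and
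$$S=\exp\int\frac{dx}{\sqrt f},\qquad T=-c\exp\int\frac{dy}{\sqrt g},\qquad c>0 .$$
Then $H$ is an integrable Schr\"odinger operator for the metric $(f+g)(dx^2+dy^2)$, with a potential that is smooth on the whole rectangle. If $\cH$ and $\cL$ span the quadratic Killing tensors, then $H$ is nonseparable for all but finitely many $c$.
\end{corollary}

\begin{proof}
Here $\tau>0$, and (\ref{data}) reproduces the given $f,g$. Moreover
\be\label{Wxy}
W_{xy}=-2\Delta_0\frac{S'T'}{\tau^2}=-\frac{12\,S'T'(S'^2+T'^2)}{\tau^4}+O(\tau^{-3}).
\ee
At a fixed point this is a rational function of $c$, with a pole at the negative value of $c$ for which $\tau=0$. So it has finitely many zeros, and Lemma \ref{nonsep} applies.
\end{proof}

Outside the list of Koenigs there are no other solutions.

\begin{theorem}\label{converse}
Suppose that $\cH$ and $\cL$ span the quadratic Killing tensors on every open subset. Let $H_0$ be any operator (\ref{sep}) and let $H=H_0+W/\Lambda$. Suppose $HD=DH_0$ for a 2nd order operator $D$ whose principal symbol is not a multiple of $\cH$. Then $H_0$, $H$ and a constant multiple of $D$ are locally given by Theorem \ref{main}, on a dense open subset of the set where $W_{xy}\ne0$.
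\end{theorem}

\begin{proof}
The principal symbol of $D$ is a Killing tensor. For constants $\kappa,\kappa'$, the change
$$(f,g,u,v)\to(f-\kappa,\,g+\kappa,\,u+\kappa',\,v-\kappa')$$
fixes $H_0$ and replaces $L$ by $L+\kappa H_0+\kappa'$. So after rescaling we may assume that $D$ has the form (\ref{int}), and then (\ref{phi})--(\ref{wave}) hold.

Put $\tau=e^\phi$ and $h=\tau_{xy}/\tau=\phi_{xy}+\phi_x\phi_y$. The compatibility condition of (\ref{Ceq}) is $\Delta_0h=0$. Next, let
$${\cal W}'=2f\partial_x^2+3f'\partial_x+f''-2g\partial_y^2-3g'\partial_y-g''.$$
Expanding both sides shows that
$${\cal W}'h=(\partial_x\partial_y+\phi_x\partial_y+\phi_y\partial_x+2\phi_{xy})\,{\cal W}\phi ,$$
so ${\cal W}'h=0$. The two equations for $h$ are the integrability conditions for the system
$$\partial_xd_1=h_y,\quad \partial_yd_1=-h_x,\qquad
\partial_xd_0=-gh_y-\tfrac12g'h,\quad \partial_yd_0=-fh_x-\tfrac12f'h .$$
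This system says exactly that $hp_xp_y+d_0\cH+d_1\cL$ is a Killing tensor. By hypothesis $h=0$. Therefore $\tau=S(x)-T(y)$, and by (\ref{Wxy}) we have $S'T'\neq0$ on a dense open subset of $\{W_{xy}\ne0\}$.

Equations (\ref{Ceq}) determine $C$ up to a constant, and $-(S''+T'')/(2\tau)$ solves them. Absorbing the constant in $\kappa'$, we obtain (\ref{HD}). The bracket in (\ref{key}) must now vanish:
$$(S-T)(I'(S)+J'(T))=2(I(S)-J(T)).$$
Applying $\partial_S\partial_T$ gives $I''(S)=J''(T)$, so $I$ and $J$ are quadratic polynomials with the same coefficient of $z^2$. Substituting back gives $I=J$. Since $I$ is affine in $E$, this is (\ref{data}).
\end{proof}

If the metric has a Killing vector, the order of the symmetry can be lowered. The function $S$ remains arbitrary.

\begin{theorem}\label{cubic}
In Theorem \ref{main} take $T=\cos my$, $R_1=gm^2(1-z^2)$ and $R_0=\frac14m^4(2-z^2)$, where $g,m$ are nonzero constants. Then the function $g(y)$ equals this constant, $v=0$, and $H$ commutes with
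\be\label{F}
F=\partial_y^3+3g\,\partial_yH+\left(3\phi_{yy}-\tfrac12m^2\right)\partial_y-3\phi_{xy}\partial_x+\tfrac32\Delta_0\phi_y ,
\ee
where $\phi=\log|\tau|$. Moreover $FD=DF_0$, where $F_0=\partial_y^3+(3gH_0-\frac12m^2)\partial_y$.
\end{theorem}

\begin{proof}
The values of $g(y)$ and $v$ follow from (\ref{data}). It suffices to consider joint eigenfunctions with $\psi_y=\omega\psi$, where $\omega^2=\lambda-gE$. Put
$$a(\omega)=\omega^3+(3gE-\tfrac12m^2)\omega,\qquad d_\pm=\lambda\mp im\omega-\tfrac12m^2 .$$
Then
$$\chi=(\lambda S+X)\psi-\tfrac12(d_+e^{imy}+d_-e^{-imy})\psi,\qquad a(\omega\pm im)-a(\omega)=\pm3im\,d_\mp .$$
Also $d_+d_-=\lambda^2-gm^2E+\frac14m^4$, which is the eigenvalue of $D^*D$. Hence
$$(a(\partial_y)-a(\omega))\chi=3m\sin(my)\,d_+d_-\psi=3\tau_y\,D^*D\psi .$$
This says that $FD=DF_0$ for the operator
$$F=\tau^{-1}\left(\partial_y^3-\tfrac12m^2\partial_y\right)\tau+3g\,\tau^{-1}\partial_y\,\tau H-3\phi_yD^* .$$
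Thus $[F,H]D=D[F_0,H_0]=0$, and so $[F,H]=0$. To reach (\ref{F}), insert (\ref{adj}) and use $\phi_{xy}=-\phi_x\phi_y$, $\tau_{yyy}=-m^2\tau_y$, $C_y=-(C+\frac12m^2)\phi_y$ and (\ref{Ceq}).
\end{proof}

\section{The flat space potentials $V_n$}
Let $r,\theta$ be polar coordinates in the Euclidean plane, with Laplacian $\Delta$, and let $n$ be a positive integer. Put
$$\xi_j=r\sin\left(\theta-\frac{\pi j}{n}\right),\qquad s_j=\frac{1}{\sin^{2}(\pi j/2n)},$$
and define
\be\label{Un}
U_n=\frac{r^2}{4}+\frac{1-4n^2}{3}+\sum_{j=1}^{n-1}s_j^2(s_j-2)\left(\frac{3}{2(s_j-1)(r^2+s_j)}-\frac{1}{(r^2+s_j)^2}\right),
\ee
\be\label{Vn}
V_n=U_n+4\sum_{j=1}^n\frac{\xi_j^2-1}{(\xi_j^2+1)^2}.
\ee
The $\xi_j$ are linear functions, so $V_n$ is a rational function on the plane without real poles. For $n=1,2$ it is separable and appears in Gravel's list \cite{Gravel}. We prove in Section 4 that it is nonseparable for all $n\ge3$.

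\begin{theorem}\label{flat}
The operator $H=-\Delta+V_n$ commutes with
$$F=\partial_\theta^3-3\partial_\theta H+(3\varphi_{\theta\theta}-2n^2)\partial_\theta-3r^2\varphi_{r\theta}\partial_r+\tfrac32r^2\Delta\varphi_\theta,$$
where $\varphi=\sum_{j=1}^n\log(1+\xi_j^2)$. On $L^2(\mathbb R^2)$, the operator $H$ and the rotationally symmetric operator $H_0=-\Delta+U_n$ have discrete spectrum. Their eigenvalues above $-n^2$ coincide, with multiplicities.
\end{theorem}

\begin{proof}
We apply Theorem \ref{cubic} with
$$x=\log r,\quad y=\theta,\quad m=2n,\quad g=-1,\qquad S=\cosh m\sigma,\quad \sinh\sigma=1/r .$$
The resulting identities extend by continuity across the zeros of $T'$. Put $t=\tanh\sigma=(1+r^2)^{-1/2}$, so that $\partial_x=-t\,\partial_\sigma$. Then $f=t^{-2}=1+r^2$ and $\Lambda=r^2$, which is the Euclidean metric.

In the factorization
$$\cosh m\sigma-\cos m\theta=2^{m-1}\prod_{j=1}^m\left(\cosh\sigma-\cos(\theta-2\pi j/m)\right)$$
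we pair the factors $j$ and $j+n$. This gives
$$r^{m}\tau=2^{m-1}\prod_{j=1}^n(1+\xi_j^2).$$
Therefore $W/\Lambda=-2\Delta\varphi$, which is the sum in (\ref{Vn}), and (\ref{F}) becomes the stated operator.

Next we identify $u/r^2$ with $U_n$. Let $\gamma=\coth m\sigma$ and $w=S''/S'=-(1-t^2)-mt\gamma$. From (\ref{data}),
$$u=\frac{m^2(\gamma^2-2)}{4t^2}+\frac{w'}{2}+\frac{w^2}{4},$$
and since $1-t^2=r^2t^2$,
$$\frac{u}{r^2}=\frac{t^2(1-5t^2)}{4}+mt^3\gamma+\frac{m^2}{4}(1+t^2)(\gamma^2-2).$$
Now $\gamma$ is an odd rational function of $t$, invariant under $t\to1/t$, with
$$\gamma=\frac1{mt}+\frac{m^2-1}{3m}\,t+O(t^3).$$
So $u/r^2$ is rational in $r^2$, is bounded at $t=\infty$, and equals $\frac14r^2+\frac13(1-m^2)+o(1)$ at $t=0$. Its remaining poles can only lie at $\sigma_j=i\pi j/m$, $1\le j<n$, where $r^2=-s_j$. With $\delta=\sigma-\sigma_j$ and $t_j=\tanh\sigma_j$, the singular part there is
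$$(1+t_j^2)\left(\frac1{4\delta^2}+\frac{t_j}{2\delta}\right),\qquad t_j^2=\frac1{1-s_j}.$$
Using $dr^2/d\sigma=-2r^2/t$ and $d^2r^2/d\sigma^2=4r^2+6r^4$, we convert this into the $j$th term of (\ref{Un}). Thus $u/r^2=U_n$.

Both potentials differ from $r^2/4$ by a function that is bounded together with all its derivatives. So both spectra are discrete, and the eigenfunctions are Schwartz functions. We have
$$D=\partial_\theta^2-H_0+(r\varphi_r-m)\,r\partial_r-\varphi_\theta\partial_\theta-\frac{r^m(S''+T'')}{2r^m\tau},$$
where the last numerator is a polynomial in the Cartesian coordinates. Hence $D$, $D^*$ and $F$ preserve the Schwartz space.

By Theorem \ref{main}, $D^*D=(\partial_\theta^2-H_0)^2+4n^2H_0+4n^4$. On an eigenfunction of $H_0$ with energy $E$ and angular momentum $\ell$, this operator acts as the scalar
$$\left(E+n^2+(\ell-n)^2\right)\left(E+n^2+(\ell+n)^2\right).$$
So for $E>-n^2$, $D$ maps the $E$-eigenspace of $H_0$ injectively into that of $H$.

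It remains to show that $D^*$ is injective on the $E$-eigenspace of $H$. From $FD=DF_0$ and $[F_0,D^*D]=0$ we get $FDD^*=DF_0D^*=DD^*F$. Taking adjoints and using $F_0^*=-F_0$ gives $DD^*(F+F^*)=0$, so $F^*=-F$. Expansion in the commuting operators $\partial_\theta$ and $H_0$ shows that
$$F_0^2-4(H_0+n^2)(H_0+2n^2)^2=(\partial_\theta^2-4H_0-4n^2)D^*D .$$
Multiplying by $D$ on the left and cancelling $D$ on the right, we obtain
$$F^2-4(H+n^2)(H+2n^2)^2=D(\partial_\theta^2-4H_0-4n^2)D^* .$$
If $H\psi=E\psi$ and $D^*\psi=0$, it follows that
$$-\|F\psi\|^2=4(E+n^2)(E+2n^2)^2\|\psi\|^2.$$
For $E>-n^2$ this forces $\psi=0$.
\end{proof}

\noindent{\bf Example}: For $n=3$ we have $s_1=4$, $s_2=4/3$ and
\begin{align*}
V_3={}&\frac{r^2}{4}-\frac{35}{3}+\frac{16}{r^2+4}-\frac{32}{(r^2+4)^2}-\frac{16}{3r^2+4}+\frac{32}{3(3r^2+4)^2}\\
&+4\sum_{j=1}^3\frac{\xi_j^2-1}{(\xi_j^2+1)^2}.
\end{align*}
Up to scale and sign, the $\xi_j$ are the separations of three particles on a line. Thus $V_3$ describes an integrable three-body problem with a smooth pair interaction in a hyperradial trap.

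\section{The classical analog}
We now compare $H=-\Delta+V_n$ with the classical Hamiltonian $p^2+V_n$. We use Cartesian coordinates ${\bf x}=(x_1,x_2)$ and write $p^2=p_1^2+p_2^2$ and $M=x_1p_2-x_2p_1$. The statements below hold on any connected open subset of the plane.

\begin{theorem}\label{classical}
Let $n\ge3$.

{\rm(a)} The operator $-\Delta+V_n$ is nonseparable and is not superintegrable.

{\rm(b)} Every constant of the motion of $p^2+V_n$ that is polynomial in the momenta is a polynomial in $p^2+V_n$.
\end{theorem}

\begin{proof}
Let $\cY=\sum_{j\le N}\cY_j$, with $\cY_j$ homogeneous of degree $j$ in the momenta, be either a classical constant of the motion or the Weyl symbol of a symmetry. In both cases $\cY_N$ is a Killing tensor, hence a polynomial in $p_1,p_2,M$. The equation
\be\label{rec}
2\,{\bf p}\cdot\nabla\cY_{N-2j}=\nabla V_n\cdot\partial_{\bf p}\cY_{N-2j+2}
\ee
holds for all $j\geq1$ in the classical case, and for $j=1$ in the quantum case.

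(a) Since $s_1\ge4$, the potential has a double pole on the complex circle $r^2=-s_1$. Its singular part there is $\alpha(r^2+s_1)^{-1}+\beta(r^2+s_1)^{-2}$, with $\beta\ne0$. Continue $\cY_{N-2}$ around a small loop about this circle. Its increment is a Killing tensor, so it is a polynomial in ${\bf x},{\bf p}$.

We compute the increment by integrating (\ref{rec}) along a line ${\bf x}+s{\bf p}$. The free flow is canonical and preserves $\cY_N$. So the increment is a nonzero constant times the Poisson bracket $\{\rho,\cY_N\}$, where
$$\rho=\mathop{\rm Res}_sV_n({\bf x}+s{\bf p})=\frac{\alpha}{2w}-\frac{\beta p^2}{4w^3},\qquad w^2=-M^2-s_1p^2 .$$
Now $\{\rho,\cY_N\}=\rho_M\{M,\cY_N\}$. The derivative $\rho_M$ is $w$ times a nonzero rational function, and $w$ is not rational. Therefore $\{M,\cY_N\}=0$, and $\cY_N$ is a polynomial in $p^2$ and $M$.

This excludes three independent symmetries. If $\cY_N=M$ or $\cY_N=M^2$, then (\ref{rec}) makes $r^2V_n$ the sum of a function of $r$ and a function of $\theta$. That is impossible, because $V_n$ has poles on the lines $\xi_j=\pm i$. So $H$ is nonseparable.

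(b) Put $\zeta=\xi_1-i$, and let $\eta$ be the Cartesian coordinate perpendicular to $\xi_1$. Near a generic point of the line $\zeta=0$, the function $V_n-2\zeta^{-2}$ is holomorphic. Continue $\cY$ to a sector in $\zeta$ with vertex at such a point.

Sort (\ref{rec}) by powers of $p_\zeta$ and integrate in $\zeta$, starting from the highest power. Derivatives in $\eta$ do not change the order of growth in $\zeta$. By induction on $j$ we obtain
$$\cY_{N-2j}=\zeta^{-2j}G_j(\eta,{\bf p})+o(|\zeta|^{-2j}),\qquad j\,p_\zeta G_j=\frac{\partial G_{j-1}}{\partial p_\zeta},$$
where each $G_j$ is polynomial in the momenta and $G_0=\cY_N|_{\zeta=0}$. An odd power of $p_\zeta$ in $G_0$ would eventually produce a term in $p_\zeta^{-1}$. So $G_0$ is even in $p_\zeta$.

On $\zeta=0$ we have $\pm M=ip_\eta-\eta p_\zeta$. The three functions $p^2$, $ip_\eta-\eta p_\zeta$ and $ip_\eta+\eta p_\zeta$ are functionally independent. Thus the polynomial $\cY_N(p^2,M)$ found in the proof of (a) does not depend on $M$. Subtracting a multiple of a power of the Hamiltonian lowers $N$, and (b) follows by induction.
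\end{proof}

\section{The TTW system}
Let $k>0$, $c\ge1$ and $\beta\in\mathbb R$. On the strip $x\in\mathbb R$, $0<y<\pi/k$, we apply Theorem \ref{main} with
$$S=e^{-x},\qquad T=\cos ky-c,\qquad R_1=1,\qquad R_0=\tfrac14k^2z^2+\beta z .$$
Then (\ref{data}) gives
\be\label{metric}
\Lambda=e^{2x}+\frac{1}{k^2\sin^2ky},
\ee
$$u=\beta e^x+\frac{k^2+1}4,\qquad v=\frac{\alpha_0+\alpha_1\cos ky}{\sin^2ky}-\frac{k^2+1}4,$$
where
$$\alpha_0=\frac{1+c^2-k^2}{4}-\frac{\beta c}{k^2},\qquad \alpha_1=\frac{\beta}{k^2}-\frac c2 .$$
With $e^x=r^2$ and $y=2\theta$, the equation $H_0\psi=E\psi$ is the TTW equation at energy $-4\beta$, with coupling constants that are affine functions of $E$. So $H_0$ is a St\"ackel transform \cite{HGDR} of the TTW system. Its partner is
\be\label{Hk}
H=\frac1\Lambda\left(-\Delta_0+\beta e^x+\frac{\alpha_0+\alpha_1\cos ky}{\sin^2ky}-2\Delta_0\log\left(e^{-x}+c-\cos ky\right)\right).
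\ee
The potential is smooth on the strip. The metric is complete, since it dominates the hyperbolic metric $(k\sin ky)^{-2}(dx^2+dy^2)$.

\begin{theorem}\label{ttw}
Let $k=p/q$ with $p,q$ relatively prime positive integers.

{\rm(a)} The operator (\ref{Hk}) is superintegrable, with independent symmetries of orders $2$, $4$ and $2(p+q)+4$.

{\rm(b)} Any three independent symmetries include one of order at least $\max(p,q)$.

{\rm(c)} If $\max(p,q)\ge3$, the operator is nonseparable.

For irrational $k$ the operator is integrable and nonseparable, but not superintegrable.
\end{theorem}

We first prove (a). We construct a symmetry of $H_0$ by the ladder method of \cite{KKM11} and transfer it to $H$ with the intertwiner, as is done for separable systems in \cite{Marquette}. Put $\nu^2=\frac14(k^2+1)-\lambda$. Equations (\ref{eig}) become
\be\label{ode}
\psi_{xx}=(-Ee^{2x}+\beta e^x+\nu^2)\psi,\qquad
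\psi_{yy}=\left(\frac{\alpha_0-Ek^{-2}+\alpha_1\cos ky}{\sin^2ky}-\nu^2\right)\psi .
\ee
The operator
$$J_\nu=(2\nu+1)e^{-x}(\nu-\partial_x)+\beta$$
maps solutions of the first equation to solutions with $\nu$ replaced by $\nu+1$. The operator
$$M_\nu=(2\nu+k)(\sin ky\,\partial_y+\nu\cos ky)+\alpha_1$$
maps solutions of the second to solutions with $\nu$ replaced by $\nu+k$. These are the classical Morse and P\"oschl--Teller ladders. They also follow from (\ref{ids}), which shows that if $I$ is quadratic with leading coefficient $\epsilon^2$, then $2\epsilon X+I'(S)$ maps solutions of $\psi''=(P-\epsilon)\psi$ to solutions of $\psi''=(P+\epsilon)\psi$. One takes $S=e^{-x}$, $\epsilon=\nu+\frac12$ in the first case and $S=\cos ky$, $\epsilon=-k(\nu+\frac k2)$ in the second.

Since $qk=p$, the product
$$\Xi(\nu)=J_{\nu+p-1}\cdots J_{\nu+1}J_\nu\;M_{\nu+(q-1)k}\cdots M_{\nu+k}M_\nu$$
replaces $\nu$ by $\nu+p$ in both equations. So it preserves the eigenvalue $E$. The sum $\Xi(\nu)+\Xi(-\nu)$ is a polynomial in $\nu^2$. Move the powers of $\nu^2$ to the right and replace $\nu^2$ by $\frac14(k^2+1)-L$. The result is a differential operator $K$ that commutes with $H_0$.

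To describe its symbol, write $\cH=E$, $\cL=\mu^2$ and
$$a_\pm=e^{-x}(\pm\mu-p_x),\qquad b_\pm=p_y\sin ky\pm\mu\cos ky,\qquad Z=a_+^pb_+^q .$$
Then $a_+a_-=E$ and $b_+b_-=Ek^{-2}-\mu^2$. The principal symbol of $K$, of degree $2(p+q)$, is
$$\cK_0=(-2\mu)^{p+q}Z+(2\mu)^{p+q}E^p(Ek^{-2}-\mu^2)^qZ^{-1}.$$
It is not constant on the level sets of $\cH,\cL$. Hence $H$, $DD^*$ and $DKD^*$ have the independent symbols $\cH$, $\cL^2$ and $\cL^2\cK_0$. This proves (a).

The other assertions follow from the next lemma.

\begin{lemma}\label{killing}
Let $\cK$ be a Killing tensor of degree $N$ for the metric (\ref{metric}) on a connected open set. If $k$ is irrational, or if $k=p/q$ and $N<\max(p,q)$, then $\cK$ is a polynomial in $\cH$ and $\cL$.
\end{lemma}

\begin{proof}
Let $\Omega$ be the complement in $\mathbb C^2$ of the curves $\sin ky=0$ and $\Lambda=0$. Then $\cK$ continues along all paths in $\Omega$. With a rescaled time $s$, the geodesic flow at energy $E$ is
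\be\label{flow}
\dot x=p_x,\quad \dot y=p_y,\quad \dot p_x=Ee^{2x},\quad \dot p_y=\tfrac12Eg'(y),\qquad p_x^2+p_y^2=E\Lambda .
\ee
Along it $\dot a_\pm=\pm\mu a_\pm$ and $\dot b_\pm=\mp k\mu b_\pm$. We also have
\be\label{inv}
2\mu e^{-x}=a_+-a_-,\qquad 2\mu\cos ky=b_+-b_- .
\ee

{\it Step 1: $\cK$ is single-valued over $\Omega$.} The flow (\ref{flow}) is holomorphic across $\Lambda=0$. There $p_y=\pm ip_x$ and $\dot\Lambda=-2gp_x(1\pm ik\cot ky)$, which is generically nonzero. So a small circle in the $s$-plane around a crossing time gives a closed loop in $T^*\Omega$ that lies in an orbit and goes once around $\Lambda=0$.

At a point $y_0$ with $\sin ky_0=0$ we have $(p_y\sin ky)^2=E/k^2$. By (\ref{inv}), $\cos ky$ then passes through $\pm1$ at a time $s_0$ with nonzero speed. So $y-y_0$ is a holomorphic function of $(s-s_0)^{1/2}$ with a simple zero. A small circle around $s_0$, traversed twice, gives a closed loop in an orbit that goes once around $y=y_0$.

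In both cases such loops exist for an open set of initial points, and every branch of $\cK$ is constant along them. So no branch changes around either kind of curve. These loops and their conjugates generate $\pi_1(\Omega)$, which proves the claim.

{\it Step 2: the form of $\cK$ on a level set.} Fix $E,\mu$ with $E\mu(E-k^2\mu^2)\neq0$, and put $a_+=e^{t_1}$, $b_+=e^{-kt_2}$. By (\ref{inv}), $\cK$ becomes a possibly many-valued function of $(t_1,t_2)$ outside the curve $\Sigma$ on which $e^{-x}=0$, $\sin ky=0$ or $\Lambda=0$. Locally it depends only on $t_1-t_2$, since $\dot t_1=\dot t_2=\mu$.

By the formula for $\dot\Lambda$, no line $t_1-t_2={\rm const}$ lies in $\Sigma$. So each point of $\Sigma$ has a bidisc neighborhood, in the coordinates $(t_1-t_2,t_2)$, in which $\Sigma$ avoids the product of the first disc with the boundary of the second. In this bidisc each branch of $\cK$ is constant on the punctured discs $t_1-t_2={\rm const}$, and hence extends across $\Sigma$. Therefore $\cK=\Phi(t_1-t_2)$ with $\Phi$ entire.

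Loops around the zeros of $e^{-x}$ generate the shifts of $x$ by $2\pi i\mathbb Z$. Loops around the zeros of $\sin ky$ generate the substitutions $y\to\pm y+2\pi j/k$. So the formula $\cK=\Phi$ holds on the whole level set. Moreover, paths that increase $t_1$ by $2\pi i$, or $t_2$ by $2\pi i/k$, can be completed by such loops to closed paths in $T^*\Omega$. By Step 1, $\Phi$ has the periods $2\pi i$ and $2\pi i/k$.

If $k$ is irrational, $\Phi$ is constant. If $k=p/q$, then $\Phi$ is a holomorphic function of $Z=e^{p(t_1-t_2)}\in\mathbb C^*$, so that
\be\label{laurent}
\cK=\sum_jc_j(E,\mu)Z^j
\ee
with holomorphic coefficients $c_j$.

This sum is finite. Indeed, the Killing tensors of degree at most $d$ span a space of dimension $O(d^3)$, so $\cK,\cH,\cL,\cK_0$ satisfy a polynomial relation (compare \cite[Theorem 8.1]{BKM}). The relation must involve $\cK$. Thus $\Phi$ is algebraic in $Z$, and its growth at $Z=0,\infty$ is bounded independently of $E,\mu$. Let $j_0$ be the largest $|j|$ that occurs in (\ref{laurent}). The substitution $\mu\to-\mu$ sends $Z$ to a multiple of $Z^{-1}$, so $c_{j_0}\not\equiv0$.

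{\it Step 3: $N\ge j_0\max(p,q)$.} Let $x\to-\infty$ at generic fixed $y,p_x,p_y$, choosing the root $\mu\to-p_x$. Then $e^xa_+\to-2p_x$, so $e^{pj_0x}\cK$ tends to a nonzero limit $\cK_\infty(y,p_x,p_y)$. The function $e^{-pj_0x}\cK_\infty$ is a limit of rescaled translates of $\cK$. It is therefore a Killing tensor of degree $N$ for the limiting metric $(k\sin ky)^{-2}(dx^2+dy^2)$. This metric has constant curvature, and its Killing vectors have weights $0,\pm k$ under $\partial_x$. Hence $pj_0\le kN$, that is, $N\ge qj_0$.

Next let $y\to+i\infty$ at generic fixed $x,p_x,p_y$, choosing $\mu\to ip_y$. Then $e^{iky}b_+\to ip_y$, so $e^{ipj_0y}\cK$ has a nonzero limit. This gives a Killing tensor of weight $-ipj_0$ under $\partial_y$ for the flat metric $e^{2x}(dx^2+dy^2)$. The Killing vectors of that metric have weights $0,\pm i$. Hence $N\ge pj_0$.

Under either hypothesis of the lemma, $\cK$ is thus constant on the level sets of $\cH,\cL$. Use $p_x^2=f\cH+\cL$ and $p_y^2=g\cH-\cL$ to write
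$$\cK=\cK_1p_xp_y+\cK_2p_x+\cK_3p_y+\cK_4,$$
where the $\cK_i$ are polynomials in $\cH,\cL$ with coefficients depending on $x,y$. Changing the signs of $p_x$ and $p_y$ shows that $\cK_1=\cK_2=\cK_3=0$. Then $\cK_4$ is independent of $x$ and $y$.
\end{proof}

Lemma \ref{killing} gives (b), and it rules out superintegrability for irrational $k$. For nonseparability we apply it with $N=2$ and then use Lemma \ref{nonsep}. It remains only to check that $W_{xy}\not\equiv0$. On the complex curve $\tau=0$ we have
$$S'^2+T'^2=T^2+k^2\left(1-(T+c)^2\right)\not\equiv0,$$
so by (\ref{Wxy}) the analytic function $W_{xy}$ has a pole there. This completes the proof of Theorem \ref{ttw}.

\medskip
\noindent{\bf Example}: For $k=3$, $c=1$, $\beta=0$ the operator
$$H=\left(e^{2x}+\frac1{9\sin^23y}\right)^{-1}\left(-\Delta_0-\frac{7+2\cos3y}{4\sin^23y}-2\Delta_0\log(e^{-x}+1-\cos3y)\right)$$
has symmetries of orders 4 and 12, and it separates in no coordinate system.

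\section{Discussion}
The construction rests on identity (\ref{key}). In the canonical form the energy is a parameter, and it enters only through the quadratic polynomial $R_0-ER_1$. The added potential $-2\Delta_0\log|\tau|$ does not involve this polynomial, so one operator $D$ serves at all energies. By (\ref{data}), the curve $\tau=0$ satisfies $dx/\sqrt f=\pm dy/\sqrt g$, so it is a real or complex geodesic with $\cL=0$. The new potential has an inverse square pole along it. Such geodesics play the part of the mirrors of the deformed Calogero--Moser systems \cite{CFV}, but the metric need have no reflection symmetry. When Planck's constant is restored, the added term is proportional to $\hbar^2$. The systems are thus purely quantum in the sense of Hietarinta \cite{Hietarinta}, and Theorem \ref{classical} shows that the same potential need not be classically integrable.

We have not classified all nonseparable systems. Theorem \ref{converse} covers intertwiners of 2nd order, with one separable partner, on surfaces outside the list of Koenigs. Intertwiners of higher order remain to be studied. In Theorem \ref{ttw} the least order of a third independent symmetry lies between $\max(p,q)$ and $2(p+q)+4$, and we have not determined it exactly. Finally, every system constructed here has a symmetry of order at most 4 that is independent of $H$. We do not know whether the lowest such order can be arbitrarily large for a 2D Schr\"odinger operator with analytic coefficients that is integrable but not superintegrable.

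\begin{thebibliography}{99}
\bibitem{MPW} W. Miller Jr., S. Post and P. Winternitz, Classical and quantum superintegrability with applications, {\it J. Phys. A} {\bf 46} (2013) 423001.
\bibitem{TTW} F. Tremblay, A. V. Turbiner and P. Winternitz, An infinite family of solvable and integrable quantum systems on a plane, {\it J. Phys. A} {\bf 42} (2009) 242001.
\bibitem{KKM10} E. G. Kalnins, J. M. Kress and W. Miller Jr., Superintegrability and higher order constants for quantum systems, arXiv preprint, February 2010; {\it J. Phys. A} {\bf 43} (2010) 265205.
\bibitem{PTV} S. Post, S. Tsujimoto and L. Vinet, Families of superintegrable Hamiltonians constructed from exceptional polynomials, arXiv:1206.0480.
\bibitem{Gravel} S. Gravel, Hamiltonians separable in Cartesian coordinates and third-order integrals of motion, {\it J. Math. Phys.} {\bf 45} (2004) 1003.
\bibitem{ELW} A. M. Escobar-Ruiz, R. Linares and P. Winternitz, New infinite families of $N$th-order superintegrable systems separating in Cartesian coordinates, arXiv:2004.12173.
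\bibitem{MP} I. Marquette and A. J. L. Parr, Generalized ladder operators and construction of families of superintegrable systems with Painlev\'e VI, arXiv:2611.17117.
\bibitem{PW} S. Post and P. Winternitz, A nonseparable quantum superintegrable system in 2D real Euclidean space, arXiv:1101.5405.
\bibitem{CFV} O. A. Chalykh, M. V. Feigin and A. P. Veselov, Multidimensional Baker--Akhiezer functions and Huygens' principle, {\it Commun. Math. Phys.} {\bf 206} (1999) 533.
\bibitem{AIN} A. A. Andrianov, M. V. Ioffe and D. N. Nishnianidze, Polynomial SUSY in quantum mechanics and second derivative Darboux transformations, {\it Phys. Lett. A} {\bf 201} (1995) 103; see also arXiv:solv-int/9605007.
\bibitem{INNN} M. V. Ioffe, J. Negro, L. M. Nieto and D. N. Nishnianidze, New two-dimensional integrable quantum models from SUSY intertwining, arXiv:hep-th/0606103.
\bibitem{BIN} M. S. Bardavelidze, M. V. Ioffe and D. N. Nishnianidze, General solution of the two-dimensional intertwining relations for supercharges with hyperbolic (Lorentz) metrics, arXiv:1211.1461.
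\bibitem{CIN} F. Cannata, M. V. Ioffe and D. N. Nishnianidze, Two-dimensional Schr\"odinger Hamiltonians with effective mass in SUSY approach, arXiv:0712.4262.
\bibitem{Thompson} G. Thompson, Killing tensors in spaces of constant curvature, {\it J. Math. Phys.} {\bf 27} (1986) 2693.
\bibitem{Wolf} T. Wolf, Structural equations for Killing tensors of arbitrary rank, {\it Comput. Phys. Commun.} {\bf 115} (1998) 316.
\bibitem{Koenigs} G. Koenigs, Sur les g\'eod\'esiques \`a int\'egrales quadratiques, note in G. Darboux, {\it Le\c cons sur la th\'eorie g\'en\'erale des surfaces}, vol. 4, Gauthier-Villars, Paris, 1896.
\bibitem{HGDR} J. Hietarinta, B. Grammaticos, B. Dorizzi and A. Ramani, Coupling-constant metamorphosis and duality between integrable Hamiltonian systems, {\it Phys. Rev. Lett.} {\bf 53} (1984) 1707.
\bibitem{KKM11} E. G. Kalnins, J. M. Kress and W. Miller Jr., A recurrence relation approach to higher order quantum superintegrability, {\it SIGMA} {\bf 7} (2011) 031.
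\bibitem{Marquette} I. Marquette, Supersymmetry as a method of obtaining new superintegrable systems with higher order integrals of motion, {\it J. Math. Phys.} {\bf 50} (2009) 122102.
\bibitem{BKM} A. V. Bolsinov, A. Yu. Konyaev and V. S. Matveev, Research problems on relations of integrable systems, Liouville foliations, and Nijenhuis geometry, arXiv:2611.39065.
\bibitem{Hietarinta} J. Hietarinta, Pure quantum integrability, {\it Phys. Lett. A} {\bf 246} (1998) 97.
\end{thebibliography}

\end{document}
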